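\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon

\newcommand{\pr}[1]{\Pr\left[#1\right]}
\newcommand{\ex}[1]{\mathbb{E}\left[#1\right]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Weighted Sampling from Distributed Streams without Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how a coordinator can keep a weighted sample without replacement (weighted SWOR) of $s$ items from a stream of total weight $W$ that is spread over $k$ sites. Jayaram, Sharma, Tirthapura and Woodruff showed that $O\big(k\frac{\log(W/s)}{\log(1+k/s)}\big)$ messages suffice in expectation, with optimal space and time. Their protocol holds back heavy items in ``level sets'', and their analysis uses tail bounds for order statistics of non-identical exponential random variables.

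We give a short proof of the same theorem that uses neither. The protocol is the known one for unweighted streams, run with exponential keys and a buffer of $2s$ items. Heavy items receive no special treatment, and the message bound follows from linearity of expectation and Markov's inequality.
\end{abstract}

\section{Introduction}

A random sample is a useful summary of data that arrives at many machines and is too large to collect in one place. When the records differ in importance, as network flows of different sizes do, the sample should favor the heavier ones. The question is how little communication is needed to keep such a sample up to date.

The standard setting for this question is the \emph{continuous distributed streaming model}~\cite{CMYZ12}. A sequence of items $(e_1,w_1),\dots,(e_n,w_n)$, each consisting of an identifier and a weight, is divided among $k$ sites. Each site can exchange messages with a coordinator, which answers all queries. The main cost is the total number of messages. The \textbf{distributed weighted sampling} problem is defined as follows, where items at different positions count as different even if they share an identifier.

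\begin{definition}\label{def:swor}
A \emph{weighted SWOR} of size $m$ is the outcome of $m$ successive draws, each of which picks one of the items not yet drawn with probability proportional to its weight.
\end{definition}

\begin{definition}\label{def:sampler}
A protocol is a \emph{weighted sampler} if, for every $t$, a query to the coordinator after the $t$-th item returns a weighted SWOR of size $\min\{t,s\}$ from the first $t$ items, with no further communication.
\end{definition}

The definition allows neither approximation nor a probability of failure. The apparent difficulty is skew: a few items may carry almost all of the weight, while most of the sample must come from the others.

\subsection{Contributions}
Write $W=\sum_i w_i$, with weights normalized to be at least $1$.

\medskip
\noindent$\bullet$ We reprove the main theorem of Jayaram, Sharma, Tirthapura and Woodruff~\cite[Theorem 3]{JSTW19}. There is a weighted sampler whose expected number of messages and expected total time at the coordinator are both $O\big(k\frac{\log(W/s)}{\log(1+k/s)}\big)$. It uses $O(s)$ space at the coordinator, and $O(1)$ space and $O(1)$ time per item at each site (Theorem~\ref{thm:main}). The message bound is known to be optimal even for unit weights~\cite{TW11}.

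\medskip
\noindent$\bullet$ Both the protocol and the proof are simpler. The protocol has no level sets and no broadcasts, and does not need to know $k$. One counting argument (Lemma~\ref{lem:count}) takes the place of Lemmas 1--2 and Propositions 2--5 of~\cite{JSTW19}, and of the order-statistics formula on which they rely.

\subsection{Our Techniques}
Every item gets a random key, and the sample consists of the $s$ items with the smallest keys. A site reports an item only if its key is below a threshold. An \emph{epoch} is a period in which the coordinator's threshold stays between two consecutive powers of a parameter $r$.

\medskip
\noindent{\bf Why Level Sets Were Used:} The analysis in~\cite{JSTW19} bounds the probability that each item is reported in terms of the weight that precedes it. For this, the threshold must keep pace with the total weight, which fails when fewer than $s$ items dominate. That protocol therefore groups items by weight and withholds each group until it is large. The proof reorders the stream, derives a tail bound for the threshold from a formula of Nagaraja~\cite{Nag06}, and sums this bound over two nested partitions of the stream.

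\medskip
\noindent{\bf Charging Messages to Progress:} We never need the threshold to keep pace. Whatever an item weighs, a key that passes the cutoff of the current epoch also passes the next cutoff with probability at least $1/(2r)$. The latter can happen only $2s$ times before the epoch ends. An epoch thus costs $O(rs)$ messages in expectation, plus $O(k)$ for sites whose thresholds are out of date. It remains to show that the threshold does not move too \emph{fast}. This follows from Markov's inequality for arbitrary weights.

\subsection{Related Work}
Sampling from a single stream is classical~\cite{Vit85}. So is the use of exponential keys, or monotone functions of them, for weighted SWOR~\cite{Ros97,ES06,CK07}. Unweighted distributed sampling was introduced by Cormode et al.~\cite{CMYZ12} and solved optimally in~\cite{TW11,CTW16}. Our protocol is that of Tirthapura and Woodruff~\cite{TW11}, with exponential keys and the folklore device of pruning a buffer by linear-time selection. Our analysis follows the outline of theirs, including the accounting for outdated sites and the Markov bound on the number of epochs. The weighted form of that Markov bound is \cite[Proposition 5]{JSTW19}.

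For weighted streams, the closest argument is due to Ghashami, Phillips and Li~\cite[Section 4.3]{GPL14}. They observe that, in distributed \emph{priority sampling}, a reported item also passes the doubled threshold with probability at least $1/2$. This gives $O((k+s)\log(\beta n/s))$ messages for weights in $[1,\beta]$. Our inequality~\eqref{eq:ratio} is their observation for exponential keys and a general ratio $r$. Their bound lacks the optimal dependence on $k$, and a priority sample is not a weighted SWOR: from weights $1$ and $2$, the lighter item has the top priority with probability $1/4$ rather than $1/3$. What we add is that these earlier ideas, combined, prove the whole theorem of~\cite{JSTW19}. Weighted SWOR has also been studied in a mini-batch model with no coordinator~\cite{HS19}.

\medskip
\noindent{\bf Roadmap:} Section~\ref{sec:prelim} fixes the model and recalls two facts about exponential keys. Section~\ref{sec:main} gives the protocol and its analysis, and Section~\ref{sec:conc} concludes.

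\section{Preliminaries and Basic Results}\label{sec:prelim}

\subsection{Preliminaries}
We use the model of~\cite{JSTW19}. The items and their global order are fixed in advance, and their assignment to sites is arbitrary. All weights satisfy $w_i\ge1$, so $n\le W$. Communication is synchronous and reliable. The coordinator handles reports in the global order of the items, and a site that sends a report gets the reply before its next item.

A word has $\Theta(\log(nW))$ bits, and an item occupies $O(1)$ words. Arithmetic on words and drawing a random word take $O(1)$ time. So does evaluating a logarithm to $O(1)$ words of precision, as in the proof of \cite[Proposition 7]{JSTW19}. We first treat keys as exact reals occupying one word each, and remove this assumption in Proposition~\ref{prop:bits}.

As in \cite[Algorithm 2]{JSTW19}, the coordinator stores a superset of the sample and selects from it when queried. Its running time refers to processing the stream. The only outside result we use is that the $m$-th smallest of $\ell$ numbers can be found by comparisons in $O(\ell)$ worst-case time and space~\cite{BFPRT73}.

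\subsection{Basic Results}
The \emph{key} of item $i$ is $x_i=-\ln(U_i)/w_i$, where the $U_i$ are independent and uniform on $(0,1)$. Thus $x_i$ is exponential with rate $w_i$, and the keys are distinct with probability $1$. Since $\pr{x_i\le p}=1-e^{-w_ip}$, for every $p>0$ we have
\begin{equation}\label{eq:cdf}
\tfrac12\min\{1,w_ip\}\;\le\;\pr{x_i\le p}\;\le\;\min\{1,w_ip\}.
\end{equation}
The lower bound holds because $1-e^{-z}$ is increasing and concave, vanishes at $0$, and exceeds $1/2$ at $1$.

\begin{proposition}\label{prop:keys}
For $m\le t$, the $m$ items with the smallest keys among the first $t$ form a weighted SWOR of size $m$ from those $t$ items.
\end{proposition}
\begin{proof}
Let $V=w_1+\dots+w_t$. Item $i$ has the smallest key with probability $\int_0^\infty w_ie^{-Vz}\,dz=w_i/V$. Condition on this event and on $x_i$. By memorylessness, the differences $x_j-x_i$ for $j\ne i$ are independent exponentials with rates $w_j$. Now apply induction to the remaining items.
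\end{proof}

\section{Weighted SWOR via Lazy Thresholds}\label{sec:main}

The coordinator keeps a threshold $u$ and a buffer $B$ of the items with keys at most $u$. When the buffer reaches size $2s$, the coordinator \emph{prunes} it to size $s$ by lowering $u$. Each site remembers the last value of $u$ that it was told, and learns a new one only in reply to a report.

\begin{algorithm}[ht]
\caption{Site $a$}\label{alg:site}
$u_a\gets\infty$\;
\ForEach{arriving item $(e,w)$}{
  Draw $U$ uniformly from $(0,1)$ and set $x\gets-\ln(U)/w$\;
  \lIf{$x\le u_a$}{report $(e,w,x)$ to the coordinator and set $u_a$ to the reply}
}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Coordinator}\label{alg:coord}
$u\gets\infty$, \ $B\gets\emptyset$\;
\ForEach{report $(e,w,x)$}{
  \lIf{$x\le u$}{add $(e,w,x)$ to $B$}
  \If{$|B|=2s$}{
    $u\gets$ the $s$-th smallest key in $B$\;
    Delete from $B$ all items with key greater than $u$\;
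  }
  Reply to the sender with $u$\;
}
\textbf{on a query:} return the $\min\{s,|B|\}$ items of $B$ with the smallest keys\;
\end{algorithm}

\begin{lemma}\label{lem:inv}
The threshold $u$ never increases. After $t$ items have been processed:
\begin{enumerate}
\item[(a)] $B$ consists of exactly those items $i\le t$ with $x_i\le u$;
\item[(b)] $|B|<2s$, and $|B|\ge s$ if $u<\infty$;
\item[(c)] $u$ is determined by $x_1,\dots,x_t$.
\end{enumerate}
Consequently, the protocol is a weighted sampler.
\end{lemma}
\begin{proof}
Use induction on $t$. The threshold is only ever replaced by a key in $B$, so it does not increase. Each $u_a$ is a past value of $u$, so $u_a\ge u$. Hence item $t$ enters $B$ exactly when $x_t\le u$, whichever site sees it. A prune leaves exactly $s$ items, namely those with keys at most the new $u$. This proves (a)--(c). By (a) and (b), $B$ contains the $\min\{t,s\}$ items with the smallest keys, and Proposition~\ref{prop:keys} applies.
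\end{proof}

\subsection{Analysis}
The parameter $r$ below, and the epochs defined from it, are used only in the proof.

\begin{lemma}\label{lem:count}
For every $r\ge2$, the expected number of reports is at most $(k+4rs)\Lambda$, where
\[
\Lambda=\sum_{j\ge1}\min\Big\{1,\frac{W}{s\,r^{j}}\Big\}.
\]
\end{lemma}
\begin{proof}
Let $p_0=\infty$. For $j\ge1$, let $p_j=r^{-j}$ and let $N_j$ be the number of items in the whole stream with key at most $p_j$. By~\eqref{eq:cdf}, $\ex{N_j}\le Wr^{-j}$.

Item $i$ belongs to \emph{epoch} $j\ge0$ if $p_{j+1}<u\le p_j$ after the first $i-1$ items have been processed. Such an item is a \emph{candidate} if $x_i\le p_j$, and a \emph{hit} if $x_i\le p_{j+1}$. A reported item that is not a candidate is \emph{stale}. It suffices to count stale items and candidates, and we count the candidates through the hits.

\smallskip
\emph{Stale items.} Once a site has reported an item of epoch $j$, its threshold stays at most $p_j$. So each site has at most one stale item per epoch, and it has none in epoch $0$. By Lemma~\ref{lem:inv}(a,b), an epoch $j\ge1$ can occur only if $N_j\ge s$. By Markov's inequality,
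\[
\ex{\#\text{stale items}}\le k\sum_{j\ge1}\pr{N_j\ge s}\le k\Lambda .
\]

\emph{Hits.} Just before the last hit of epoch $j$ is processed, we have $u>p_{j+1}$. By Lemma~\ref{lem:inv}(a,b), all earlier hits of that epoch are then in $B$, and $|B|<2s$. So epoch $j$ has at most $2s$ hits. It also has at most $N_{j+1}$ hits, and therefore
\[
\ex{\#\text{hits}}\le\sum_{j\ge0}\min\{2s,\;Wr^{-j-1}\}\le2s\Lambda .
\]

\emph{Candidates.} For every item $i$ and every $j\ge0$, inequality~\eqref{eq:cdf} gives
\begin{equation}\label{eq:ratio}
\pr{x_i\le p_j}\le\min\{1,w_ir^{-j}\}\le r\min\{1,w_ir^{-j-1}\}\le2r\pr{x_i\le p_{j+1}},
\end{equation}
where for $j=0$ the first step uses $w_i\ge1$. By Lemma~\ref{lem:inv}(c), the epoch of item $i$ is independent of $x_i$. Multiplying~\eqref{eq:ratio} by the probability that item $i$ is in epoch $j$, and summing over $i$ and $j$, we obtain
\[
\ex{\#\text{candidates}}\le2r\,\ex{\#\text{hits}}\le4rs\Lambda. \qedhere
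\]
\end{proof}

We now choose $r$ and sum the series.

\begin{lemma}\label{lem:messages}
The expected number of messages is $O\big(k\frac{\log(1+W/s)}{\log(1+k/s)}\big)$.
\end{lemma}
\begin{proof}
Take $r=2+k/s$ and write $y=W/s$. If $y\le r$, then $\Lambda\le2y/r\le2\ln(1+y)/\ln(1+r)$, by concavity of $z\mapsto\ln(1+z)$. If $y>r$, then at most $\log_ry$ terms of $\Lambda$ equal $1$ and the others sum to at most $2$. In that case $\Lambda\le3\log_ry\le6\ln(1+y)/\ln(1+r)$, because $1+r\le r^2$.

Each report costs two messages, and $k+4rs\le5(k+2s)$. In both cases the expected number of messages is therefore at most
\[
60\,\frac{k+2s}{\ln(3+k/s)}\,\ln(1+y)\;\le\;180\,k\,\frac{\ln(1+y)}{\ln(1+k/s)},
\]
where the last step uses $\ln3>1$ and $s\le k/\ln(1+k/s)$.
\end{proof}

\begin{proposition}\label{prop:time}
Each site uses $O(1)$ space and $O(1)$ time per item. The coordinator uses $O(s)$ space and $O(T)$ total time, where $T$ is the number of reports. A query takes $O(s)$ time.
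\end{proposition}
\begin{proof}
A site stores one threshold, and it computes one key and makes one comparison per item. The coordinator stores $B$ as an unsorted array, so a report takes $O(1)$ time apart from pruning. A prune or a query is one selection and one scan, which take $O(s)$ time. Each prune deletes $s$ reported items, so there are at most $T/s$ prunes.
\end{proof}

It remains to do without real numbers. As in \cite[Proposition 7]{JSTW19}, we draw the digits of $U_i$ only when they are needed. A site that cannot decide a comparison simply reports the item.

\begin{proposition}\label{prop:bits}
The protocol has an implementation on finite words with exactly the same output distribution, for which Lemma~\ref{lem:messages} still holds. Message length, site space, and site time per item are $O(1)$ in the worst case. The coordinator's bounds in Proposition~\ref{prop:time} hold in expectation, and its space bound also holds throughout the run with probability at least $1-W^{-c}$, for any constant $c$.
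\end{proposition}
\begin{proof}
After grouping $O(1)$ words into one, we may assume that the word length $b=O(\log(2W))$ satisfies $2^b\ge17nW$. Represent $x_i$ by $w_i$ and a prefix of the binary expansion of $U_i$.

For $m\ge2$ put $\delta=2^{-bm}$. The first $2m$ words of $U_i$ show whether $U_i\ge\delta$. If so, they determine $\ln U_i$ to within $\delta^2/\delta=\delta$, and we can compute an estimate of $x_i$ with error at most $2\delta$. The \emph{$m$-test} orders two keys if both have such estimates and the estimates differ by more than $4\delta$. Otherwise it is undecided. It never errs. It takes $O(1)$ time for $m=2$, and in general it takes $(mb)^{O(1)}$ time and $O(m)$ words, using a power series for the logarithm.

Let $G_m$ be the event that all $U_i\ge\delta$ and any two keys differ by more than $8\delta$. On $G_m$, every $m$-test on the keys of two different items is decided. The density of $x_i$ is at most $w_i$, so a union bound gives
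\[
\pr{\text{not }G_m}\le n\delta+16nW\delta\le2^{-b(m-1)}.
\]

A site draws four words of $U_i$, and reports the item unless $u_a$ is finite and the $2$-test shows $x_i>u_a$. A finite threshold is itself a key, and the reply carries its weight and first four words. The coordinator compares keys of different items by running $m$-tests for $m=2,3,\dots$ until one is decided, drawing and storing further words as needed. No site ever reads those words, so this is equivalent to having drawn every $U_i$ in advance. The coordinator's comparisons are exact and every item with $x_i\le u$ is still reported, so Lemma~\ref{lem:inv} still holds. On $G_2$ the same items are reported as with real keys. There are never more than $2n$ messages, so their expected number grows by at most $2n2^{-b}<1$.

Finally, let $M$ be the least $m\ge2$ for which $G_m$ holds. The coordinator uses $O(sM)$ words, and $\pr{M>m}\le2^{-b(m-1)}$ gives both space bounds. It makes $O(T)$ comparisons, where $1\le T\le n$, so its expected time is at most
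\[
O(\ex{T})+O(n)\sum_{m\ge3}(mb)^{O(1)}2^{-b(m-2)}=O(\ex{T})+O\big(b^{O(1)}/W\big)=O(\ex{T}).
\]
The same calculation with $\min\{s,n\}$ in place of $T$ bounds the expected time of a query.
\end{proof}

\begin{theorem}\label{thm:main}
For all $k,s\ge1$, Algorithms~\ref{alg:site} and~\ref{alg:coord} maintain a weighted SWOR of size $\min\{t,s\}$ from the first $t$ items, for every $t$. The expected number of messages and the expected total time at the coordinator are both
\[
O\left(k\,\frac{\log(1+W/s)}{\log(1+k/s)}\right),
\qquad\text{which is}\qquad
O\left(k\,\frac{\log(W/s)}{\log(1+k/s)}\right)\quad\text{for }W\ge2s.
\]
Every message has $O(1)$ words. Every site uses $O(1)$ words and $O(1)$ time per item. The coordinator stores at most $2s$ items and their keys, which take $O(s)$ words in the sense of Proposition~\ref{prop:bits}.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:inv} gives correctness and Lemma~\ref{lem:messages} gives the message bound. Propositions~\ref{prop:time} and~\ref{prop:bits} give the rest.
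\end{proof}

The second form of the bound is the one stated in~\cite{JSTW19}. A condition such as $W\ge2s$ is implicit there, since that expression vanishes at $W=s$. In that paper too, keys fit in $O(1)$ words in expectation and with high probability, rather than always.

\section{Conclusions}\label{sec:conc}
Optimal weighted SWOR over distributed streams needs no mechanism for heavy items. The unweighted protocol suffices once its keys are drawn from the right distribution. The message analysis uses only that the keys are independent, continuously distributed, and satisfy~\eqref{eq:cdf}. The keys $U_i/w_i$ of priority sampling have these properties too, so the same protocol maintains a priority sample within the same expected number of messages.

\end{document}
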